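\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\SM}{\mathcal{SM}^{par}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\ord}{\mathrm{ord}}

\title{Parabolic Hitchin connection on higher direct images\\ and the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

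\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary line bundle $L$ on the relative moduli space of parabolic bundles of rank $r$ with fixed determinant, over a versal family of marked curves of genus $g\geq 2$. We determine when its direct images $R^q\pi_*L$ carry a Hitchin connection. If the level of $L$ is different from $-r$, they all do. At level $-r$ they are torsion sheaves, supported on marked curves that carry an oper with unipotent monodromy. The exception occurs in every rank and genus: for an explicit class of line bundles, the support is exactly the locus where $r-1$ prescribed divisors are canonical.
\end{abstract}

\section{Introduction}

Hitchin \cite{Hit90} constructed a flat projective connection on the bundle of non-abelian theta functions over a family of curves. Algebraic constructions were given by Faltings \cite{Fal93} and, using the heat operators of van Geemen--de Jong \cite{GdJ98}, by Baier--Bolognesi--Martens--Pauly \cite{BBMP23}.

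In the parabolic case, Biswas--Mukhopadhyay--Wentworth constructed the connection for simple simply connected groups \cite{BMW23}. They identified it with the connection of Tsuchiya--Ueno--Yamada on conformal blocks \cite{BMW21}. Ouaras \cite{Oua23} constructed it for parabolic vector bundles with any fixed determinant. More recently, Balaji--Pandey \cite{BP25} treated stacks of parahoric torsors, and Andersen--Henke \cite{AH26} compared several constructions in genus zero. To our knowledge, the existing results deal with global sections or with cohomology on the full moduli stack. They leave open the higher cohomology of a general line bundle on the moduli space.

\paragraph{Setting of the problem:} We work over $\mathbb C$. Let $(\mathcal C,D)\to S$ be a family of smooth projective curves of genus $g\geq2$ with $N\geq1$ marked points, over a smooth connected variety. We assume that it is versal, that is, its Kodaira--Spencer map $\kappa_{\mathcal C/S}$ is an isomorphism. Fix a line bundle $\delta$ of relative degree $d$ and a parabolic type $\alpha_*=(k,\vec a,\vec m)$ of rank $r\geq2$. The flag at each marked point is assumed non-trivial, since the other points can be forgotten. The weights need not be generic. Let
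$$\pi:\SM_{\mathcal C/S}=\SM_{\mathcal C/S}(r,\alpha_*,\delta)\longrightarrow S$$
be the relative moduli space of semistable parabolic bundles. Every line bundle $L$ on it has a \emph{level} $\ell(L)\in\mathbb Z$ (Definition \ref{level}). The parabolic determinant bundle $\Theta_{par}$ has level $k$, and the canonical bundle has level $-2r$.

The main theorem of \cite{Oua23} gives a flat projective connection on $\pi_*\Theta_{par}^{\nu}$ for $\nu>0$. Its symbol is $\frac1{\nu k+r}\rho_{par}\circ\kappa_{\mathcal C/S}$, where $\rho_{par}$ is the quadratic part of the parabolic Hitchin system.

\paragraph{Question:} For which line bundles $L$ and which degrees $q$ does $R^q\pi_*L$ carry a flat projective connection?

\paragraph{Motivation:} The powers of $\Theta_{par}$ form one ray in a Picard group whose rank is in general large. On the moduli stack, the cohomology of a line bundle of non-negative level reduces to conformal blocks by Teleman's Borel--Weil--Bott theorem \cite{Tel98}. On the moduli space the unstable strata also contribute, and it is not clear beforehand that the numbers $h^q(L)$ are independent of the marked curve.

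\medskip
We answer the question for all $L$ and $q$.

\medskip
\noindent\textbf{Theorem \ref{main}:} \emph{Let $L$ be a line bundle of level $\ell$ on $\SM_{\mathcal C/S}$, and let $q\geq0$.
\begin{enumerate}
\item If $\ell\neq-r$, then $R^q\pi_*L$ is locally free and commutes with base change. It carries a flat projective connection, induced by the unique projective heat operator with symbol
$$\frac1{\ell+r}\,\rho_{par}\circ\kappa_{\mathcal C/S}.$$
\item If $\ell=-r$, then $R^q\pi_*L$ is a torsion sheaf. It carries no projective connection unless it is zero.
\end{enumerate}}

The theorem of \cite{Oua23} is the case $q=0$, $L=\Theta_{par}^\nu$. The first part is a short step from the identities proved there, and the heat operator is to be expected from the Segal--Sugawara construction \cite{BZF04}. Most of this paper concerns the \emph{critical level} $-r$, where we prove two more precise results for a single marked curve $(C,D)$, $D=x_1+\dots+x_N$.

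\medskip
\noindent\textbf{Theorems \ref{oper} and \ref{generic}:} \emph{Let $L$ have level $-r$. If $H^*(\SM_C,L)\neq0$, then $C\setminus D$ carries a unipotent oper of rank $r$. For every curve $C$ of genus $g\geq 2$ and each numerical type of $L$, all the cohomology of $L$ vanishes when the points $x_i$ are general.}

\medskip
In rank two, such an oper gives a meromorphic differential whose only zeros or poles outside $D$ are double poles without residue.

\medskip
\noindent\textbf{Theorem \ref{canonical}:} \emph{Suppose that $\gcd(r,d)=1$, the flags are full and the weights are small. Let $L$ be the line bundle of level $-r$ given by dominant weights $\lambda_i=(\lambda_{i,1}\geq\dots\geq\lambda_{i,r})$ at the points $x_i$. Suppose that the divisors
$$D_a=\sum_{i=1}^N(\lambda_{i,a}-\lambda_{i,a+1})\,x_i,\qquad 1\leq a\leq r-1,$$
have degree $2g-2$. Then $H^*(\SM_C,L)\neq0$ if and only if every $D_a$ is a canonical divisor.}

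\medskip
So the condition $\ell\neq-r$ cannot be removed, in any rank or genus.

Our method at the critical level is to perform a Hecke modification at a moving point $y$. This turns $H^q(L)$ into a differential equation of order $r$ in $y$. The mechanism is that of the Hecke eigensheaves of Beilinson--Drinfeld \cite{BD}, and of the equation for Hecke operators of Etingof--Frenkel--Kazhdan \cite{EFK23}; we prove directly the version we need. Its genus zero counterpart is the description of the Gaudin spectrum by opers \cite{Fre05}. We then show that the equation has unipotent monodromy. For this we combine the Harder--Narasimhan recursion \cite{HN75} with the standard computation of Hecke functors on Eisenstein sheaves \cite{Lau90,BG02}. Unipotence yields an inequality on the local exponents, which prevents such equations from existing for all positions of the marked points. The last theorem uses Teleman's local cohomology method \cite{Tel00,TW09}.

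\section{Parabolic bundles and line bundles over their moduli spaces}

\subsection{Moduli stacks}

Fix $(C,D)$ and write $K=K_C$. Let $\M$ be the smooth stack of quasi-parabolic bundles $E$ of type $\vec m$ and arbitrary degree. The graded pieces of the flag at $x_i$ are denoted $Gr_i^j$, with $Gr_i^1$ a quotient of $E_{x_i}$. We write $\M_d$ for the component of degree $d$, $\M^{ss}\subset\M_d$ for the semistable locus, and $\M_\delta$ for the stack of such bundles with an isomorphism $\det E\cong\delta$. The variety $\SM_C$ is a good quotient of $\M_\delta^{ss}$, so a line bundle on it has the same cohomology as its pull-back.

\begin{lemma}\label{codim}
The non-stable locus has codimension at least $2$ in $\M_\delta$, and at least $3$ in $\SM_C$.
\end{lemma}

\begin{proof}
Let $F\subset E$ be a non-zero proper subbundle with quotient $G$, and suppose that $\mu_{par}(F)\geq\mu_{par}(G)$. Let $\chi(F,G)$ be the Euler characteristic of the sheaf of parabolic homomorphisms. By Riemann--Roch,
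$$-\chi(F,G)=r_Fr_G\big(g-1+\mu_{par}(F)-\mu_{par}(G)\big)+\sum\{\beta-\alpha\}.$$
Here $\alpha,\beta\in[0,1)$ run over the weights of $F$ and $G$ at a common marked point, with multiplicities, and $\{\cdot\}$ is the fractional part. The sum is positive because the flags are non-trivial. Hence $-\chi(F,G)\geq2$. The bundles having a subbundle of this type have codimension at least $-\chi(F,G)$ in the stack. When the slopes are equal, the classes $F\oplus G$ have codimension at least $-\chi(F,G)-\chi(G,F)-1$ in the moduli space.
\end{proof}

\subsection{The level of a line bundle}

Write $\dd(E)=\det R\Gamma(C,E)$. The group $\Pic(\M_\delta)$ is freely generated by $\dd(E)^{-1}$ and the bundles $\det Gr_i^j$, one value of $j$ being omitted for each $i$ \cite{LS97,BH10}. By Lemma \ref{codim} this is also the Picard group of $\M_\delta^{ss}$. The same description holds in families, modulo line bundles from the base.

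\begin{definition}\label{level}
The \emph{level} $\ell(L)$ of a line bundle $L$ on $\SM_C$, or on its stable locus, is the exponent of $\dd(E)^{-1}$ in its pull-back. Its \emph{numerical type} is the list of all the exponents.
\end{definition}

Let $\langle\cdot,\cdot\rangle$ be the Deligne pairing. For families of vector bundles on $C$ we have, up to constant lines \cite{Del87},
\begin{equation}\label{RR}
\dd(F\otimes G)\cong\dd(F)^{r_G}\otimes\dd(G)^{r_F}\otimes\langle\det F,\det G\rangle,\qquad
\dd(F^\vee)\cong\dd(F)\otimes\langle\det F,K\rangle .
\end{equation}
On $\M_\delta$ the canonical bundle differs from $\dd(E^\vee\otimes E)$ by powers of the $\det Gr_i^j$, so its level is $-2r$.

\subsection{Line bundles of critical level}

Hecke modifications change the determinant, so we extend the line bundles of level $-r$ to all of $\M$. For integers $b=(b_{ij})$ and a line bundle $\xi$ on $C$, set
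$$\mathcal K_r(E)=\dd(E)^r\otimes\dd(\det E)^{-1},\qquad
L_{b,\xi}=\mathcal K_r(E)\otimes\langle\det E,\xi\rangle\otimes\bigotimes_{i,j}(\det Gr_i^j)^{b_{ij}}.$$
A line bundle $L$ of level $-r$ on $\SM_C$ is the restriction of $L_{b,\xi}$ for some $b$ and any $\xi$. The weight of the scalar automorphisms on $L_{b,\xi}$ is then divisible by $r$, and $\xi$ contributes $r\deg\xi$ to it. Let $e$ be the degree of $\xi$ for which this weight is zero.

\begin{lemma}\label{FM}
We have $H^*(\SM_C,L)\neq0$ if and only if $H^*(\M^{ss},L_{b,\xi})\neq0$ for some $\xi\in\Pic^e(C)$.
\end{lemma}

\begin{proof}
Fix $\xi_0$ of degree $e$. Let $\mathcal G$ be the derived direct image of $L_{b,\xi_0}$ by $\det:\M^{ss}\to\Pic^d(C)$. It is a bounded coherent complex whose derived fibre at $\delta$ is $R\Gamma(\SM_C,L)$. Tensoring $E$ with line bundles of degree zero and using \eqref{RR}, we see that all its derived fibres are isomorphic. As $\xi$ varies, $\langle\cdot,\xi\otimes\xi_0^{-1}\rangle$ runs through all algebraically trivial line bundles on $\Pic^d(C)$. So the complexes $R\Gamma(\M^{ss},L_{b,\xi})$ are the derived fibres of the Fourier--Mukai transform of $\mathcal G$. This transform is an equivalence \cite{Muk81}, so they all vanish exactly when $\mathcal G=0$.
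\end{proof}

\section{Heat operators at non-critical level}

Let $\pi^s:\mathcal M\to S$ be the stable locus of $\SM_{\mathcal C/S}$. Write $T=T_{\mathcal M/S}$ and
$$\rho=\rho_{par}\circ\kappa_{\mathcal C/S}:T_S\longrightarrow\pi^s_*\Sym^2T.$$
A \emph{heat operator} on a line bundle $L$ assigns $\cO_S$-linearly to a vector field $\theta$ on $S$ a differential operator $H_\theta$ on $L$, such that
\begin{equation}\label{Leibniz}
H_\theta(fs)=\theta(f)s+fH_\theta(s)\qquad(f\in\cO_S).
\end{equation}
Locally, $H_\theta$ is required to be the sum of a first order operator and a vertical second order operator. Its symbol is the second order symbol. A \emph{projective} heat operator is given locally on $S$ by heat operators, up to adding $1$-forms on $S$.

The obstruction to lifting a symbol to a vertical second order operator modulo functions is the map
\begin{equation}\label{mu}
\mu_L=\cup[L]-\tfrac12\cup[K_{\mathcal M/S}]\ :\ \pi^s_*\Sym^2T\longrightarrow R^1\pi^s_*T,
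\end{equation}
where $[L]$ is the relative Atiyah class \cite{Wel83,BBMP23}. We use the following two results.

\begin{theorem}[van Geemen--de Jong {\cite[\S2.3.7]{GdJ98}}]\label{vGdJ}
Suppose that $\pi^s_*\cO=\cO_S$ and $\pi^s_*T=R^1\pi^s_*\cO=0$. If $\sigma:T_S\to\pi^s_*\Sym^2T$ satisfies $\kappa_{\mathcal M/S}+\mu_L\circ\sigma=0$, there is a unique projective heat operator on $L$ with symbol $\sigma$.
\end{theorem}

\begin{theorem}[Ouaras {\cite[\S\S8, 9, 11]{Oua23}}]\label{Ouaras}
\leavevmode
\begin{enumerate}
\item We have $\pi^s_*T=0$, and $\kappa_{\mathcal M/S}$ is injective. The map $\rho$ is an isomorphism, and its values Poisson-commute.
\item Let $\Theta$ be the pull-back of the ample generator of the Picard group of a moduli space of vector bundles, by the forgetful map or by the Hecke modification along one step of one flag. Then $\cup[\Theta]\circ\rho=-\ell(\Theta)\,\kappa_{\mathcal M/S}$.
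\end{enumerate}
\end{theorem}

These assertions do not depend on the weights. Indeed, by Lemma \ref{codim} any two stable loci agree outside codimension two. Removing such a subset preserves the direct image of a vector bundle and is injective on its first higher direct image.

\begin{proposition}\label{heat}
If $L$ has level $\ell\neq-r$, there is a unique projective heat operator on $L|_{\mathcal M}$ with symbol $\rho/(\ell+r)$. Its curvature $[H_\theta,H_{\theta'}]-H_{[\theta,\theta']}$ is multiplication by a function on $S$.
\end{proposition}

\begin{proof}
The bundles $\Theta$ of Theorem \ref{Ouaras} span the relative Picard group over $\mathbb Q$. By linearity, $\cup[L']\circ\rho=-\ell(L')\kappa_{\mathcal M/S}$ for every line bundle $L'$. Formula \eqref{mu} then gives
$$\mu_L\circ\rho=-(\ell+r)\,\kappa_{\mathcal M/S}.$$
In particular $\mu_L$ is injective. The fibres of $\pi$ are unirational with rational singularities, so $R^1\pi_*\cO=0$. The total space is Cohen--Macaulay, and the complement of $\mathcal M$ has codimension at least $3$. Hence $\pi^s_*\cO=\cO_S$ and $R^1\pi^s_*\cO=0$, and Theorem \ref{vGdJ} applies.

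For the curvature we follow Hitchin's argument. It is a vertical operator of order at most $3$. Its third order symbol is a Poisson bracket of values of $\rho$, hence zero. Its second order symbol then lies in $\ker\mu_L=0$, and its first order symbol in $\pi^s_*T=0$. It is therefore a section of $\pi^s_*\cO=\cO_S$.
\end{proof}

\section{Hecke modifications at the critical level}\label{Hecke}

In this section $X=C\setminus D$ and $L=L_{b,\xi}$.

\subsection{The Hecke stack}

Let $\Hk$ be the stack of triples $(E'\subset E,y)$, where $E\in\M$, $y\in X$, and $Q=E/E'$ has length one and is supported at $y$. The bundle $E'$ inherits the flags of $E$. The maps
$$p,p':\Hk\longrightarrow\M\times X,\qquad p=(E,y),\quad p'=(E',y),$$
are $\mathbb P^{r-1}$-bundles, and $Q$ restricts to $\cO(1)$ on the fibres of $p$. Let $h:\Hk\to\M$ be the map given by $E'$, and put $L'=h^*L$.

\begin{lemma}\label{push}
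\leavevmode
\begin{enumerate}
\item For $0\leq j\leq r-1$ we have $Rp_*(\Omega^j_{p'}\otimes L')\cong L\boxtimes(K^j\otimes\xi^{-1})\,[j+1-r]$.
\item For $1\leq j\leq r-1$ we have $Rp_*(\Omega_h^j\otimes L')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are canonical isomorphisms
$$\dd(E)=\dd(E')\otimes Q,\quad \dd(\det E)=\dd(\det E')\otimes\det E_y,\quad
\langle\det E,\xi\rangle=\langle\det E',\xi\rangle\otimes\xi_y .$$
Since $\Omega_p^{r-1}=Q^{-r}\otimes\det E_y$, they give
\begin{equation}\label{crit}
L'\cong p^*(L\boxtimes\xi^{-1})\otimes\Omega_p^{r-1}.
\end{equation}
This is where the level $-r$ is used.

Let $R=\ker(E_y\to Q)$, so that $\Omega_p^1=R\otimes Q^{-1}$. The fibres of $p'$ parametrize lines in $E'_y$, with tautological sequence $0\to Q\otimes K\to E'_y\to R\to0$. Hence $\Omega^1_{p'}=T_p\otimes K$, and
\begin{equation}\label{forms}
\Omega^j_{p'}\otimes L'\cong p^*\big(L\boxtimes(K^j\otimes\xi^{-1})\big)\otimes\Omega_p^{r-1-j}.
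\end{equation}
This proves (1).

A fibre of $h$ is an open subset of the Quot scheme of length one quotients of $E'^\vee$. At our point the kernel is $E^\vee$ and the quotient is $Q^{-1}\otimes K^{-1}$. Thus $T_h=E_y\otimes Q^{-1}\otimes K^{-1}$. By \eqref{crit}, the restriction of $\Omega_h^j\otimes L'$ to a fibre of $p$ is a sum of copies of $\cO(j-r)$. This proves (2).
\end{proof}

\begin{corollary}\label{stack}
We have $H^*(\M_d,L)=0$ for every $d$.
\end{corollary}

\begin{proof}
Fix $y$ and compute the cohomology of $L'$ by means of $p'$ and of $p$. This gives $H^q(\M_d,L)\cong H^{q-(r-1)}(\M_{d+1},L)$. After iterating, the cohomological degree becomes negative.
\end{proof}

\subsection{The differential equation}

Let $\Hk^{ss}=p^{-1}(\M^{ss}\times X)$, with its projection $y:\Hk^{ss}\to X$. As $L'$ is pulled back by $h$, there is an exact sequence of relative de Rham complexes
\begin{equation}\label{KO}
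0\longrightarrow K\otimes\Omega_{p'}^{\bullet-1}\otimes L'\longrightarrow\Omega_h^\bullet\otimes L'\longrightarrow\Omega^\bullet_{p'}\otimes L'\longrightarrow0.
\end{equation}
Fix $q$ and put
$$A=H^q(\M^{ss},L),\qquad \V=R^{q+r-1}y_*(\Omega^\bullet_{p'}\otimes L').$$
The space $A$ is finite-dimensional. The connecting map of \eqref{KO} is the Gauss--Manin connection $\nabla:\V\to K\otimes\V$ \cite{KO68}.

\begin{proposition}\label{filtration}
There is a filtration $\V=F^0\supset\dots\supset F^r=0$ with $\mathrm{gr}^j=A\otimes K^j\otimes\xi^{-1}$. It satisfies $\nabla F^j\subset K\otimes F^{j-1}$, and the induced map $\mathrm{gr}^j\to K\otimes\mathrm{gr}^{j-1}$ is an isomorphism for $1\leq j\leq r-1$.
\end{proposition}

\begin{proof}
Filter by the degree of forms. By Lemma \ref{push}(1), the spectral sequence has
$$E_1^{j,n-j}=H^{n-r+1}(\M^{ss},L)\otimes K^j\otimes\xi^{-1},\qquad 0\leq j\leq r-1.$$
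The connecting map of \eqref{KO} induces a morphism of spectral sequences $\vartheta$, which sends column $j$ to $K$ tensored with column $j-1$. By Lemma \ref{push}(2), it is an isomorphism on $E_1$ for $1\leq j\leq r-1$. The differential $d_1$ vanishes on the last column $j=r-1$ and commutes with $\vartheta$ up to sign. It therefore vanishes on every column. The same argument applies successively to $d_2,d_3,\dots$, as in Deligne's degeneration criterion \cite{Del68}. The filtration on the abutment has the stated properties.
\end{proof}

Choose a local coordinate $z$ on $X$ and a local generator of $K^{r-1}\otimes\xi^{-1}$. Each $v\in A$ then defines a section of $F^{r-1}$. Define
$$\iota_j:A\otimes\cO\longrightarrow\V,\qquad \iota_j(v\otimes f)=f\,\nabla_z^jv.$$
By the proposition, $\iota_0\oplus\dots\oplus\iota_{r-1}$ is an isomorphism. So there are unique regular functions $T_1,\dots,T_r$ with values in $\mathrm{End}(A)$ such that
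\begin{equation}\label{ODE}
\iota_r+\iota_{r-1}T_1+\dots+\iota_0T_r=0 .
\end{equation}

\begin{lemma}\label{commute}
The endomorphisms $T_j(y)$ commute with each other, for all $j$ and $y$.
\end{lemma}

\begin{proof}
Repeat the construction for modifications $E''\subset E$ at two distinct points $y_1,y_2$. Both projections are now bundles with fibre $\mathbb P^{r-1}\times\mathbb P^{r-1}$, and the relative de Rham complex is a double complex. We obtain a flat connection $\V_2$ on the complement of the diagonal in $X^2$. By the K\"unneth formula, the proof of Proposition \ref{filtration} applies with two operators $\vartheta_1,\vartheta_2$, which generate $E_1$ from its last column. Hence the maps
$$\iota_{a,c}(v\otimes f)=f\,\nabla_1^a\nabla_2^cv,\qquad 0\leq a,c\leq r-1,$$
identify $\V_2$ with $(A\otimes\cO)^{\oplus r^2}$.

Consider the subcomplex of forms of top degree in the second factor. Let $E_1$ be the modification of $E$ at $y_1$ alone. Apply \eqref{forms} with $j=r-1$ to $E''\subset E_1$. It shows that this subcomplex is the pull-back of the one-point complex for $E_1\subset E$, tensored with $(K^{r-1}\otimes\xi^{-1})_{y_2}$. The same holds for the whole sequence \eqref{KO}, with $y_2$ kept fixed. So \eqref{ODE} holds in $\V_2$ for $\nabla_1$, with coefficients $T_j(y_1)$. By symmetry it holds for $\nabla_2$, with coefficients $T_j(y_2)$.

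Expanding $\nabla_1^r\nabla_2^rv=\nabla_2^r\nabla_1^rv$ now gives
$$\sum_{j,l}\iota_{r-j,r-l}\big([T_j(y_1),T_l(y_2)]\,v\big)=0 .$$
So all the commutators vanish for $y_1\neq y_2$, and by continuity for $y_1=y_2$.
\end{proof}

\section{Harder--Narasimhan filtrations and unipotent opers}

\begin{definition}
A $\mathcal D_X$-module is \emph{unipotent} if it has a finite filtration whose quotients are direct sums of copies of $(\cO_X,d)$. A \emph{unipotent oper} of rank $r$ is a unipotent algebraic connection of rank $r$ on $X$, with a line subbundle whose local generators $v$ give frames $v,\nabla_zv,\dots,\nabla_z^{r-1}v$.
\end{definition}

Since $\cO_X$ is a simple $\mathcal D_X$-module, unipotent modules are stable under subquotients and extensions.

We use complexes of $\mathcal D$-modules on smooth stacks \cite{DG13}, and we ignore cohomological shifts. We write $f_+$ for the direct image by a schematic morphism of finite type. We need three standard facts:
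\begin{itemize}
\item Direct images commute with smooth base change.
\item For smooth $f$, the complex $f_+\cO$ is $Rf_*\Omega_f^\bullet$ with its Gauss--Manin connection.
\item For a finite stratification by smooth substacks, $\cO$ is a successive extension of the direct images of the structure sheaves of the strata.
\end{itemize}

\begin{proposition}\label{unipotent}
The connection $\V$ is unipotent.
\end{proposition}

\begin{proof}
For a complex $\mathcal F$ on $\M$, put $\mathsf H\mathcal F=p'_+p^*(\mathcal F\boxtimes\cO_X)$. Call $\mathcal F$ \emph{good} if, for every quasi-compact open $\mathfrak U\subset\M$, the restriction of $\mathsf H\mathcal F$ to $\mathfrak U\times X$ lies in the triangulated category generated by the objects $\mathcal G\boxtimes\cO_X$. For a given $\mathfrak U$, this restriction depends only on $\mathcal F$ over a quasi-compact open substack.

Let $\F_\tau$ be the stack of filtrations by subbundles $0=E_0\subsetneq\dots\subsetneq E_u=E$ of type $\tau$. The type records the ranks, degrees and induced parabolic types of the quotients $E_s/E_{s-1}$. This stack is smooth, and it is schematic of finite type over $\M$. For $J\subset\{1,\dots,u\}$, let $\F_{\tau,J}$ be the open substack where the quotients indexed by $J$ are semistable. Let $\mathcal E_{\tau,J}$ be the direct image of its structure sheaf to $\M$. We claim that every $\mathcal E_{\tau,J}$ is good.

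\emph{The case $J=\emptyset$.} By base change, $\mathsf H\mathcal E_{\tau,\emptyset}$ is the direct image of $\cO$ from the stack of data $(E'\subset E,y,E_\bullet)$. Stratify this stack by the first index $s$ such that $E_s\not\subset E'$. On the $s$-th stratum, the filtration $E'_\bullet=E_\bullet\cap E'$ has the type $\tau_s$ obtained by lowering the degree of the $s$-th quotient by one.

Conversely, $E$ is determined by a line in $E'_y$, and $E_\bullet$ is the saturation of $E'_\bullet$ in $E$. The stratum corresponds to the lines contained in $(E'_s)_y$ but not in $(E'_{s-1})_y$. It is thus an affine bundle over a projective bundle over $\F_{\tau_s}\times X$. The direct image of its structure sheaf to $\F_{\tau_s}\times X$ is a sum of shifts of $\cO$. Hence $\mathsf H\mathcal E_{\tau,\emptyset}$ is a successive extension of shifts of the objects $\mathcal E_{\tau_s,\emptyset}\boxtimes\cO_X$.

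\emph{The general case.} We use descending induction on $u\leq r$ and, for fixed $u$, induction on $|J|$. Take $s\in J$ and stratify $\F_{\tau,J\setminus\{s\}}$ by the Harder--Narasimhan type of $E_s/E_{s-1}$. The semistable stratum is $\F_{\tau,J}$. Each other stratum is of the form $\F_{\tau',J'}$, with $\tau'$ longer than $\tau$. Only finitely many strata occur over a quasi-compact open substack of $\M$. Since $\mathcal E_{\tau,J\setminus\{s\}}$ and the $\mathcal E_{\tau',J'}$ are good, so is $\mathcal E_{\tau,J}$. This proves the claim.

Now take $u=1$ and $J=\{1\}$, so that $\F_{\tau,J}=\M^{ss}$. Then $\mathsf H\mathcal E_{\tau,J}=(p'|_{\Hk^{ss}})_+\cO$. Choose $\mathfrak U$ containing $h(\Hk^{ss})$. Tensoring with $L$ and taking quasi-coherent cohomology along $\mathfrak U$ is a triangulated functor to complexes of $\mathcal D_X$-modules. It sends $\mathcal G\boxtimes\cO_X$ to $R\Gamma(\mathfrak U,L\otimes\mathcal G)\otimes\cO_X$. It sends $\mathsf H\mathcal E_{\tau,J}$ to $Ry_*(\Omega_{p'}^\bullet\otimes L')$. All cohomology sheaves of the latter complex are therefore unipotent.
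\end{proof}

\begin{corollary}\label{triangular}
In a suitable basis of $A$, all the $T_j(y)$ are triangular. Each of the $\dim A$ diagonal entries of \eqref{ODE} is the equation of a unipotent oper on $X$.
\end{corollary}

\begin{proof}
By Lemma \ref{commute}, the $T_j(y)$ on one chart preserve a full flag $A_\bullet$ of $A$. The sections $\nabla_z^jv$, with $v\in A_m$ and $j<r$, span a subbundle of $\V$ of rank $rm$ which is defined on all of $X$. It is stable under $\nabla$ on the chart, hence everywhere. The successive quotients are opers, and they are unipotent by Proposition \ref{unipotent}.
\end{proof}

Together with Lemma \ref{FM}, this gives the following theorem.

\begin{theorem}\label{oper}
Let $L$ be a line bundle of level $-r$ on $\SM_C$. If $H^*(\SM_C,L)\neq0$, then $C\setminus D$ carries a unipotent oper of rank $r$.
\end{theorem}

\section{Vanishing at the critical level}

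\subsection{Exponents of a unipotent oper}

An oper is given locally by an operator $P=\partial^r+c_1\partial^{r-1}+\dots+c_r$. The classical invariant
\begin{equation}\label{proj}
t=c_2-\frac{r-1}{2r}\,c_1^2-\frac{r-1}2\,c_1'
\end{equation}
does not depend on the generator $v$. Under a change of coordinate it transforms as a quadratic differential, plus $r(r^2-1)/12$ times the Schwarzian derivative. We call such an object a \emph{projective structure}. An average of projective structures is again one.

\begin{lemma}\label{positive}
The projective structure of a unipotent oper on $X$ has an expansion
$$t=-\frac{\Delta_i}{2z^2}+O(z^{-1})$$
at $x_i$, with $\Delta_i\in\mathbb Q$ and $\sum_i\Delta_i>0$.
\end{lemma}

\begin{proof}
Choose a chain of quotient connections of ranks $j=r,\dots,1$. Each of them has trivial determinant connection. Let $v$ be a non-zero rational section of the line subbundle. The image of $v\wedge\dots\wedge\nabla_z^{j-1}v$ in the $j$-th determinant is a non-zero rational function $W_j$; put $W_0=1$. These are the Wronskians of a flag of solutions of $P$, so
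$$P=(\partial-u_r)\cdots(\partial-u_1),\qquad u_j=\partial\log(W_j/W_{j-1}).$$
Take for $z$ a local coordinate at an arbitrary point $x\in C$. The $u_j$ have at most simple poles. Hence $P$ is Fuchsian at $x$, with exponents
$$e_j(x)=\ord_x(W_j/W_{j-1})+j-1 .$$
The meromorphic differentials $\omega_j=W_{j+1}W_{j-1}W_j^{-2}\,dz$ do not depend on $z$ or $v$, and
\begin{equation}\label{orders}
\ord_x\omega_j=e_{j+1}(x)-e_j(x)-1,\qquad 1\leq j\leq r-1 .
\end{equation}

Let $\bar e(x)$ be the projection of $(e_j(x))_j$ to the hyperplane of sum zero, and let $\varrho=(j-\frac{r+1}2)_j$. Rescale $v$ locally, possibly by a multivalued function, so that $c_1=0$. The indicial equation then shows that the coefficient of $z^{-2}$ in $t$ is $-\Delta(x)/2$, where $\Delta(x)=|\bar e(x)|^2-|\varrho|^2$. In particular $\Delta(x)=0$ for $x\in X$. From $|\bar e(x)-\varrho|^2\geq0$ and \eqref{orders} we get
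$$\Delta(x)\ \geq\ 2\,\big(\bar e(x)-\varrho\big)\cdot\varrho\ =\ \sum_{j=1}^{r-1}j(r-j)\,\ord_x\omega_j .$$
Summing over $x\in C$ gives $\sum_i\Delta_i\geq(2g-2)\sum_jj(r-j)>0$.
\end{proof}

\subsection{Moving the marked points}

Let $\Conf_N\subset C^N$ be the complement of the diagonals. Let $\mathcal A\to C$ be the torsor under $K$ whose sections are the connections on $K$.

\begin{lemma}\label{conf}
The pull-back of $\mathcal A$ by $x_1:\Conf_N\to C$ has no algebraic section.
\end{lemma}

\begin{proof}
We first show that an algebraic section of $K^{n_1}\boxtimes\dots\boxtimes K^{n_N}$ over $\Conf_N$ extends to $C^N$, provided $n_1\leq1$ and $n_j\leq0$ for $j>1$. We use induction on $N$, the case $N=1$ being trivial.

Suppose that the section has a pole of order $m\geq1$ along $x_i=x_j$, with $i<j$. Its leading coefficient is a non-zero section of a bundle of the same kind over $\Conf_{N-1}$, with exponent $n_i+n_j-m$ at the merged point. It extends to $C^{N-1}$ by induction, so this exponent is non-negative. This forces $i=1$, $m=1$ and $n_j=0$. In particular $x_j=x_1$ is the only polar diagonal involving $x_j$. Fixing the other variables at general values, we obtain a rational function of $x_j$ with a single simple pole. This is impossible since $g>0$.

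The same argument applies to a section of $x_1^*\mathcal A$, whose polar parts are those of sections of $x_1^*K$. Such a section would thus extend to $C^N$. It would give a holomorphic connection on $K$, contradicting $\deg K\neq0$.
\end{proof}

\begin{theorem}\label{generic}
Fix a curve $C$ of genus $g\geq2$ and a numerical type of level $-r$. The corresponding line bundle satisfies $H^*(\SM_C,L)=0$ for all $D$ in a non-empty Zariski open subset of $\Conf_N$.
\end{theorem}

\begin{proof}
By semicontinuity, the set
$$Z=\{(D,\xi)\in\Conf_N\times\Pic^e(C)\ :\ H^*(\M^{ss},L_{b,\xi})\neq0\}$$
is closed, and so is its image in $\Conf_N$. By Lemma \ref{FM} it suffices to show that this image is not all of $\Conf_N$. Suppose that it is. Resolving a suitable closed subvariety of $Z$, we obtain a smooth variety $B\to Z$ which is proper, surjective and generically finite over $\Conf_N$.

For some $q$, the $q$-th direct image $A$ of $L_{b,\xi}$ on $B$ is a coherent sheaf of rank $a>0$. Let $X_B\subset C\times B$ be the complement of the marked sections. Lemma \ref{push} and Proposition \ref{filtration} hold over $B$ with the same proofs, because $X_B\to B$ is flat. Thus \eqref{ODE} defines, locally on $X_B$, endomorphisms $T_j$ of the pull-back of $A$. Put
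$$\bar t=\frac1a\,\mathrm{tr}\Big(T_2-\frac{r-1}{2r}\,T_1^2-\frac{r-1}2\,T_1'\Big),$$
where the trace is taken at the generic point. This function is regular, since the generic trace of an endomorphism of a coherent sheaf on a normal variety is regular.

Over a dense open subset of $B$, the construction commutes with passage to the fibres. There, by Corollary \ref{triangular}, $\bar t$ is the average of the projective structures of $a$ unipotent opers. The local functions $\bar t$ therefore define a relative projective structure on all of $X_B$. Take its normalized trace along $B\to\Conf_N$. As this map is proper and $\Conf_N$ is normal, we obtain a regular family of projective structures on the curves $C\setminus D$, for all $D\in\Conf_N$.

By Lemma \ref{positive}, applied at a general $D$, this family has an expansion
$$-\frac{\bar\Delta_i}{2(z-z(x_i))^2}+\frac{\gamma_i}{z-z(x_i)}+\cdots$$
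along the $i$-th section. The regular functions $\bar\Delta_i$ on $\Conf_N$ take rational values on a dense open set, so they are constant. Their sum is positive, and we may assume $\bar\Delta_1\neq0$. Under a change of coordinate $z=z(w)$, the function $\gamma=-2\gamma_1/\bar\Delta_1$ becomes $\gamma z'+z''/z'$. It therefore defines a section of $x_1^*\mathcal A$ over $\Conf_N$, contradicting Lemma \ref{conf}.
\end{proof}

\section{Canonical divisors and non-vanishing}

Let $\B_{r,d}$ be the stack of vector bundles of rank $r\geq1$ and degree $d$. Given dominant weights $\lambda_i\in\mathbb Z^r$ and a line bundle $\xi$ on $C$, put
$$\W=\mathcal K_r(E)\otimes\langle\det E,\xi\rangle\otimes\bigotimes_i\mathbb S_{\lambda_i}(E_{x_i}),\qquad
\xi_a=\xi\otimes K^{a-r}\Big(\sum_i\lambda_{i,a}x_i\Big)\quad(1\leq a\leq r),$$
where $\mathbb S_\lambda$ is the Schur functor. The scalars act on $\W$ with weight $\sum_a\deg\xi_a$. By the Borel--Weil--Bott theorem, $\W$ is the derived direct image of $L_{\lambda,\xi}$ from the stack of bundles with full flags.

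\subsection{Local cohomology along the unstable strata}

Let $\mathfrak S_\tau\subset\B_{r,d}$ be the Harder--Narasimhan stratum with graded pieces $F_1,\dots,F_u$ of ranks $r_s$, degrees $d_s$ and decreasing slopes. Its codimension is
$$c_\tau=(g-1)\sum_{s<t}r_sr_t+a_\tau,\qquad a_\tau=\sum_{s<t}(r_td_s-r_sd_t).$$
The direct sum maps $\mathfrak Z_\tau=\prod_s\B^{ss}_{r_s,d_s}$ to $\mathfrak S_\tau$. The normal bundle $\mathcal N$ of the stratum restricts there to $\bigoplus_{s<t}\mathrm{Ext}^1(F_s,F_t)$. Let $\mathbb G_m$ act on $F_s$ with weight $-s$, so that $\mathcal N$ has negative weights. We use two facts from \cite{Tel00,TW09}:
\begin{itemize}
\item The local cohomology $R\Gamma_{\mathfrak S_\tau}(\W)$ has an exhaustive increasing filtration with quotients $R\Gamma(\mathfrak S_\tau,\W\otimes\det\mathcal N\otimes\Sym^m\mathcal N)[-c_\tau]$, $m\geq0$.
\item If a vector bundle on $\mathfrak S_\tau$ has weights $\leq0$ on $\mathfrak Z_\tau$, its cohomology is that of its weight zero part on $\mathfrak Z_\tau$.
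\end{itemize}

\begin{lemma}\label{stratum}
Suppose that every $\xi_a$ has degree zero. Then
$$R\Gamma_{\mathfrak S_\tau}(\W)\cong\bigotimes_{s=1}^uR\Gamma(\B^{ss}_{r_s,d_s},\W_s)\,[-c_\tau],$$
where $\W_s$ is a bundle of the same kind as $\W$, whose associated line bundles form the $s$-th block of $(\xi_1,\dots,\xi_r)$.
\end{lemma}

\begin{proof}
On $\mathfrak Z_\tau$ we have $\det\mathcal N=\bigotimes_{s<t}\dd(F_s^\vee\otimes F_t)^{-1}$. Formula \eqref{RR} gives
$$\mathcal K_r(E)\otimes\det\mathcal N\cong\bigotimes_s\mathcal K_{r_s}(F_s)\otimes\langle\det F_s,K\rangle^{-(r_{s+1}+\dots+r_u)} .$$
The part of highest weight of $\mathbb S_\lambda(\bigoplus F_s)$ is $\bigotimes_s\mathbb S_{\lambda^{(s)}}(F_s)$, where $\lambda^{(s)}$ is the $s$-th block of $\lambda$. Define $\W_s$ by the weights $\lambda_i^{(s)}$ and the line bundle $\xi\otimes K^{-(r_{s+1}+\dots+r_u)}$. Then $\W_1\boxtimes\dots\boxtimes\W_u$ is the part of highest weight of $\W\otimes\det\mathcal N$. Its weight is zero, because the $\xi_a$ have degree zero. All other parts, and all terms with $m>0$, have negative weights.
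\end{proof}

\begin{proposition}\label{lowest}
Suppose that every $\xi_a$ has degree zero. Put $q_0=\binom r2(g-1)$ and $n=\gcd(r,d)$.
\begin{enumerate}
\item If some $\xi_a$ is non-trivial, then $H^*(\B^{ss}_{r,d},\W)=0$.
\item If all the $\xi_a$ are trivial, then $H^q(\B^{ss}_{r,d},\W)=0$ for $q<q_0+n-1$. If moreover $n=1$, then $H^{q_0}(\B^{ss}_{r,d},\W)$ has dimension one.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=1$, the bundle $\W=\langle E,\xi_1\rangle$ is the algebraically trivial line bundle on $\Pic^d(C)$ corresponding to $\xi_1$, and both assertions are classical.

Let $r\geq2$. By Corollary \ref{stack}, $\W$ has no cohomology on $\B_{r,d}$. Hence
\begin{equation}\label{supports}
H^q(\B^{ss}_{r,d},\W)\cong H^{q+1}_{un}(\B_{r,d},\W),
\end{equation}
where the right side has supports in the unstable locus. It is computed by a spectral sequence from the $R\Gamma_{\mathfrak S_\tau}(\W)$ with $u\geq2$. Only finitely many strata contribute in each degree, since $c_\tau\to\infty$. Assertion (1) now follows from Lemma \ref{stratum} and the induction hypothesis.

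For (2), put $n_s=\gcd(r_s,d_s)$. The integer $a_\tau$ is twice the area between the Harder--Narasimhan polygon and its chord. By Pick's formula,
$$a_\tau=2I+n+\sum_sn_s-2,$$
where $I$ is the number of interior lattice points. By Lemma \ref{stratum} and induction, $R\Gamma_{\mathfrak S_\tau}(\W)$ vanishes in degrees less than
$$q_0+a_\tau+\sum_s(n_s-1)=q_0+n+\epsilon_\tau,\qquad \epsilon_\tau=(u-2)+2I+2\sum_s(n_s-1).$$
Since $\epsilon_\tau\geq0$, the required vanishing follows from \eqref{supports}.

Now let $n=1$. Then $\epsilon_\tau=0$ if and only if $a_\tau=1$. There is exactly one such type, given by $u=2$ and $rd_1-r_1d=1$ with $0<r_1<r$. It has $n_1=n_2=1$, so it contributes a one-dimensional space in degree $q_0+1$. The value $\epsilon_\tau=1$ would require $u=3$ and $a_\tau=2$, which is impossible because $a_\tau\geq\binom u2$. All other strata thus contribute only in degrees $\geq q_0+3$. Hence $H^{q_0+1}_{un}(\B_{r,d},\W)$ has dimension one.
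\end{proof}

\subsection{The support of the cohomology}

Assume that $\gcd(r,d)=1$ and that the flags are full. Call the weights \emph{small} if a parabolic bundle is semistable exactly when its underlying bundle is stable. This holds when they are close enough to zero. Then $\SM_C$ is a bundle of products of flag varieties over the moduli space $\mathcal{SU}_C(r,\delta)$ of vector bundles.

Let $\lambda_i$ be dominant weights such that each $D_a=\sum_i(\lambda_{i,a}-\lambda_{i,a+1})x_i$ has degree $2g-2$. If $\xi$ has degree $e=-\sum_i\lambda_{i,r}$, then all the $\xi_a$ have degree zero. So the scalars act trivially on $L_{\lambda,\xi}$, which defines a line bundle $L$ of level $-r$ on $\SM_C$.

\begin{theorem}\label{canonical}
Under these assumptions, $H^*(\SM_C,L)\neq0$ if and only if $D_1,\dots,D_{r-1}$ are canonical divisors.
\end{theorem}

\begin{proof}
We have $H^*(\M^{ss},L_{\lambda,\xi})=H^*(\B^{ss}_{r,d},\W)$. By Lemma \ref{FM} and Proposition \ref{lowest}, the cohomology of $L$ is non-zero exactly when some $\xi$ of degree $e$ makes all the $\xi_a$ trivial. There is a unique $\xi$ for which $\xi_r$ is trivial, and $\xi_a\otimes\xi_{a+1}^{-1}=K^{-1}(D_a)$.
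\end{proof}

\section{Hitchin connection on the higher direct images}

\begin{theorem}\label{main}
Let $(\mathcal C,D)\to S$ be a versal family of marked curves of genus $g\geq2$. Let $L$ be a line bundle of level $\ell$ on $\SM_{\mathcal C/S}(r,\alpha_*,\delta)$, and let $q\geq0$.
\begin{enumerate}
\item If $\ell\neq-r$, then $R^q\pi_*L$ is locally free and commutes with base change. It carries a flat projective connection, induced by the unique projective heat operator with symbol $\frac1{\ell+r}\rho_{par}\circ\kappa_{\mathcal C/S}$.
\item If $\ell=-r$, then $R^q\pi_*L$ is a torsion sheaf. It carries no projective connection unless it is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We work locally on $S$. By normality and Lemma \ref{codim}, $L$ is the direct image of its restriction to the stable locus. The operators $H_\theta$ of Proposition \ref{heat} therefore act on the sheaf $L$ over the whole moduli space. By functoriality they act on $R^q\pi_*L$. By \eqref{Leibniz} they define a connection, and its curvature is scalar.

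A coherent sheaf with a connection on a smooth complex variety is locally free. This applies to every $q$, and $\pi$ is flat and proper, so the direct images commute with base change.

(2) By Lemma \ref{FM}, the vanishing of $H^*(\SM_C,L)$ depends only on the marked curve and on the numerical type of $L$. By semicontinuity it is an open condition on the irreducible stack $\mathcal M_{g,N}$. This open set is non-empty by Theorem \ref{generic}. Since $S\to\mathcal M_{g,N}$ is \'etale, $R^q\pi_*L$ vanishes on a dense open subset of $S$. If it has a projective connection, it locally has a connection. It is then locally free, hence zero.
\end{proof}

\begin{corollary}
If $r=2$ and $\ell=-2$, the support of $R^q\pi_*L$ has codimension at least $g-1$ in $S$. This bound is attained.
\end{corollary}

\begin{proof}
At a point of the support, Theorem \ref{oper} gives a unipotent oper. Its differential $\omega_1$ is $d(f_2/f_1)$ for two local solutions $f_1,f_2$. By \eqref{orders}, the only zeros or poles of $\omega_1$ on $X$ are double poles, say $m$ of them, and they have no residue.

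Fix $m$ and the orders of $\omega_1$ at the $x_i$. By period coordinates, the projectivized stratum of differentials with these orders has dimension $2g-2+N$ in the holomorphic case, and $2g-3+N+m$ otherwise \cite{Boi15}. The vanishing of the residues imposes at least $m-1$ independent conditions. So the support lies in a countable union of constructible sets of dimension at most $2g-2+N=\dim S-(g-1)$. By Theorem \ref{canonical}, every projectivized stratum of holomorphic differentials occurs as the support of some $R\pi_*L$, and such a stratum has codimension $g-1$.
\end{proof}

\paragraph{Some comments:} Theorem \ref{main} also applies to tautological bundles on the usual moduli space. Let $\gcd(r,d)=1$, and let $\mathcal L$ be the ample generator of $\Pic(\mathcal{SU}_C(r,\delta))$, which has level $r$. Take dominant weights with $\sum_{i,a}\lambda_{i,a}=0$. Then the numbers
$$h^q\Big(\mathcal{SU}_C(r,\delta),\ \mathcal L^m\otimes\bigotimes_i\mathbb S_{\lambda_i}(E_{x_i})\Big)$$
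do not depend on $C$ or on the distinct points $x_i$, provided $m\neq-1$. For $m=-1$ they vanish when the points are general.

For $N=1$ and $\lambda_{1,a}-\lambda_{1,a+1}=2g-2$, Theorem \ref{canonical} shows that the cohomology is non-zero exactly when $(2g-2)x_1$ is canonical. This holds at a Weierstrass point of a hyperelliptic curve. So non-zero torsion direct images occur for all $r\geq2$ and $g\geq2$.

We do not determine the support for every line bundle of critical level. Outside the situation of Theorem \ref{canonical}, Theorem \ref{oper} gives only a necessary condition.

\end{document}
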